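\documentclass[11pt]{article}

\usepackage{geometry}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{mathrsfs}

\newcommand{\T}{\mathscr T}
\newcommand{\up}{^{\uparrow}}
\newcommand{\pth}[1]{\langle #1 \rangle}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}

\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\alph{enumi})}

\title{A short proof of flip-connectivity for the product of a tetrahedron and a simplex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Liu proved in 2016 that flips connect all triangulations of the product of a tetrahedron and a simplex. We give a short proof of this theorem. A few lemmas about trees in a bipartite graph take the place of his case analysis, and they lead from any triangulation to a regular one.
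\end{abstract}

\section{Introduction}

Triangulations of $\Delta^{m-1}\times\Delta^{n-1}$ can be read as fine mixed subdivisions of a dilated simplex \cite{San05}, as generic tropical oriented matroids \cite{AD}, or as systems of bipartite matchings \cite{OY}. The subject is surveyed in \cite[Section 6.2]{DRS}.

A basic question is whether one can pass between any two of them by \emph{flips}, the elementary local changes of a triangulation. For general point sets this is impossible \cite{San00}. For products of two simplices the answer depends on $m$. Santos \cite{San05} showed that flips suffice when $m=3$. Liu showed that they suffice when $m=4$ \cite{Liu}, and later that they do not when $m=5$ and $n$ is large \cite{Liu2}. Here we reprove the theorem for $m=4$, for which Liu's is the only earlier proof we know.

View the maximal simplices as spanning trees of a complete bipartite graph with four rows and $n$ columns. Call such a tree \emph{bad} if some column is adjacent to rows 1 and 2 but not to row 4. The argument has two parts.
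\begin{enumerate}
\item All bad simplices can be removed by flips whose circuits meet row 4.
\item Doing this a second time, with rows 3 and 4 exchanged, produces a regular triangulation. Regular triangulations of any point set are known to be connected by flips.
\end{enumerate}

The plan of part (a) is Liu's. He introduced the bad simplices, and the method of choosing an extremal one and making auxiliary flips until an associated circuit can be flipped. He also followed this with a similar second phase. Our Lemma~\ref{sink} is a version of his Lemma 4.4, and our Lemmas~\ref{criterion} and \ref{rooted} are relatives of his Propositions 4.10, 4.3 and 4.7. We prove all three from scratch and use no result of \cite{Liu}.

The main simplification is Lemma~\ref{clear}, which finds every flip of part (a) by one rule. It replaces the three separate clearing arguments of \cite{Liu}, with their six subcases. We also compare small trees directly instead of ordering all maximal simplices, so local triangulations and mixed subdivisions are not needed. Finally, Liu's second phase becomes an application of the first, and his third phase becomes the observation that a certain triangulation is regular.

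Sections 2 and 3 contain the background on flips and on products of simplices. Section 4 proves the lemmas about trees, and Section 5 deduces the theorem.

\section{Triangulations of general sets}

\subsection{Triangulations and flips}

Let $A$ be a finite point set. A \emph{simplex} is an affinely independent subset of $A$. A \emph{triangulation} $\T$ is a family of simplices, closed under taking subsets, whose convex hulls meet in common faces and cover the convex hull of $A$. The \emph{link} of $\sigma\in\T$ consists of the sets $\lambda$ disjoint from $\sigma$ with $\sigma\cup\lambda\in\T$. We write $\sigma+x$ for $\sigma\cup\{x\}$ and $\sigma-x$ for $\sigma\setminus\{x\}$.

A \emph{circuit} is a minimal affinely dependent set $X\subseteq A$. The signs in its dependence split it into two halves $X^+$ and $X^-$; the choice of which is which is part of the data. Suppose that the sets $X-y$ with $y\in X^+$ all belong to $\T$ and have the same link. Call $X\cup\lambda$ a \emph{cell} if $\lambda$ is a maximal member of this link. The \emph{flip on $X$} replaces, for each cell $C$, the maximal simplices $C-y$ with $y\in X^+$ by those with $y\in X^-$. The result is again a triangulation \cite[Section 4.4]{DRS}. Every simplex lost contains $X^-$, and every simplex gained contains $X^+$.

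\begin{lem}\label{criterion}
Let $X$ be a circuit and let $x\in X^+$ satisfy $X-x\in\T$. Suppose that $\tau-y+x\in\T$ for every maximal simplex $\tau\supseteq X-x$ of $\T$ and every $y\in X^+-x$. Then $\T$ has a flip on $X$, whose cells are the sets $\tau+x$.
\end{lem}

\begin{proof}
The link of $X-x$ is contained in the link of $X-y$. These two simplices have the same affine span. In the quotient by that span, each link triangulates the cone generated by the image of $A$. Hence the links are equal.
\end{proof}

\subsection{Regular triangulations}

A triangulation is \emph{regular} if, for some heights $h:A\to\mathbb R$, its simplices are the projections of the lower faces of the lifted point set. We use one classical theorem.

\begin{thm}[{\cite[Chapter 7]{GKZ}; see also \cite[Section 5.3]{DRS}}]\label{gkz}
Any two regular triangulations of a finite point set are connected by flips.
\end{thm}

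\section{The product of two simplices}

\subsection{The bipartite graph}

Identify the vertices of $\Delta^{m-1}\times\Delta^{n-1}$ with the edges $(i,c)$ of the complete bipartite graph on $m$ \emph{rows} $i$ and $n$ \emph{columns} $c$. Simplices are then forests, and maximal simplices are spanning trees. Circuits are cycles, and the halves of a circuit are its two perfect matchings \cite[Section 6.2]{DRS}. The faces of the product are obtained by deleting rows and columns, and a triangulation restricts to a triangulation of each face. The rows and columns \emph{of} an edge set are those it covers. We write a path by listing its vertices, as in $\pth{4,a,3}$.

From now on $\T$ is a triangulation of the product, and ``maximal simplex'' means a maximal simplex of $\T$. The following facts are standard; compare \cite[Section 12]{Pos} and \cite{AD,OY}.

\begin{prop}\label{basic}\leavevmode
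\begin{enumerate}
\item Two nonnegative weightings of the edges, each supported on a member of $\T$, are equal if they have the same sum at every vertex. In particular, $\T$ does not contain both halves of a circuit.
\item If an edge set $\sigma$ is not in $\T$, some circuit $X$ has $X^+\subseteq\sigma$ and $X^-\in\T$.
\item If $\sigma+x$ and $\sigma+y$ are in $\T$ and the edges $x,y$ share a vertex, then $\sigma+x+y\in\T$.
\item If $\sigma\in\T$ is nonempty and does not cover a vertex $v$, then $\sigma+x\in\T$ for some edge $x$ joining $v$ to a vertex of $\sigma$. We call this \emph{attaching} $v$ to $\sigma$.
\item If $\sigma\in\T$ covers both ends of an edge $y\notin\sigma$, some maximal simplex contains $\sigma$ and avoids $y$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) After scaling, the weightings express one point as a convex combination in two simplices of $\T$, and such an expression is unique.

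(b) The barycenter of $\sigma$ lies in the convex hull of some $\tau\in\T$. So some nonnegative weighting $w$ on $\tau$ has the same vertex sums as the indicator function $1_\sigma$. The function $1_\sigma-w$ is nonzero and sums to zero at each vertex. Hence there is a cycle on which it alternates in sign. The positive edges lie in $\sigma$ and the negative edges in $\tau$.

(c) A matching in $\sigma+x+y$ lies in $\sigma+x$ or in $\sigma+y$. Now use (a) and (b).

(d) Extend $\sigma$ to a spanning tree in the restriction of $\T$ to $v$ and the vertices of $\sigma$.

(e) Take a maximal simplex $\tau\supseteq\sigma$. If $y\in\tau$, then $\tau-y$ covers all rows and columns. It therefore lies in no proper face of the product, and so it lies in a second maximal simplex.
\end{proof}

\subsection{Orders on the columns}

For distinct rows $p,q$ and distinct columns $c,c'$, put
\[
c<_{pq}c' \quad\text{if}\quad \{(p,c),(q,c')\}\in\T .
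\]
By Proposition~\ref{basic}(a) and (b), exactly one of $c<_{pq}c'$ and $c'<_{pq}c$ holds. If $c<_{pq}c'$, attaching a third column $c''$ to $\{(p,c),(q,c')\}$ shows that $c''<_{pq}c'$ or $c<_{pq}c''$. So there are no directed triangles, and $<_{pq}$ is a total order.

\subsection{The effect of a flip}

A flip is \emph{through row $i$} if its circuit covers that row. Both halves of a circuit cover all its rows, and they have the same size. This gives two observations.
\begin{itemize}
\item[(F1)] A flip through row $i$ does not change the simplices that avoid row $i$.
\item[(F2)] Suppose that every maximal simplex removed by the flip on $X$ contains a set $\xi$. Then the number of maximal simplices containing $\xi$ does not increase, and it decreases if $\xi$ meets $X^-$.
\end{itemize}

\section{Tools}

\subsection{Rooted trees}

If $\rho$ is a tree rooted at a row, let $\rho\up$ be the set of edges joining the columns of $\rho$ to their parents.

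\begin{lem}\label{rooted}
Let $\rho\in\T$ be a tree rooted at row $r$, and let $c$ be a column with $\rho+(r,c)\in\T$. (The edge $(r,c)$ may already belong to $\rho$.)
\begin{enumerate}
\item If $t$ is a row of $\rho$ and $\rho\up+(t,c)\in\T$, then $(t,c)\in\rho+(r,c)$.
\item If $\rho$ covers all rows, every maximal simplex containing $\rho\up$ contains $(r,c)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Consider the path from $c$ to $t$ in $\rho+(r,c)$. Its even-numbered edges lie in $\rho\up$. If it has more than one edge, then $(t,c)$ closes it to a circuit with both halves in $\T$, which is impossible.

(b) If $c$ is a column of $\rho$, then $(r,c)\in\rho\up$. Otherwise, the maximal simplex has some edge $(t,c)$, and (a) gives $t=r$.
\end{proof}

\subsection{Chains}

\begin{defn}
A \emph{chain} is a rooted tree in $\T$ consisting of a path from a row (the root) to a column, together with one or more further edges at that last column. The rows at the ends of these further edges are its \emph{tips}. For distinct chains with the same root, write $\rho\to\rho'$ if $\rho\up\cup\rho'\in\T$. A \emph{sink} of a set of chains is a member with no arrow to another member.
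\end{defn}

In particular, a path in $\T$ from one row to another is a chain with one tip.

\begin{lem}\label{sink}
Consider a nonempty set of chains with a common root. Suppose that at most one row belongs to some but not all of them, and that such a row is never a tip. Then the set has a sink.
\end{lem}

\begin{proof}
A set without a sink contains a cycle $\rho_1\to\dots\to\rho_N\to\rho_1$, which also satisfies the hypothesis. Among all such cycles, take one covering the fewest rows. Let $r$ be the root, let $s$ be the exceptional row, and let $a_i$ be the first column of $\rho_i$. Let $a$ be the least of the $a_i$ under $<_{rs}$. If there is no exceptional row, let $a$ be any $a_i$ and ignore the references to $s$ below.

We claim that $a_i=a$ for all $i$. Otherwise $a_{i-1}=a\ne a_i$ for some $i$. Since $\rho_{i-1}\to\rho_i$ and members of $\T$ are forests,
\begin{equation}\label{pendant}
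\rho_i+(r,a)\in\T \quad\text{and}\quad a \text{ is not a column of } \rho_i .
\end{equation}
We show that \eqref{pendant} passes from $i$ to $i+1$. Take $\rho_i\up\cup\rho_{i+1}$, attach $a$ if it is not covered, and let $(t,a)$ be any edge of the resulting simplex. This simplex contains $(r,a_i)$, and $a<_{rs}a_i$, so $t\neq s$. Thus $t$ is a row of $\rho_i$, and Lemma~\ref{rooted}(a) gives $t=r$. So $(r,a)$ is the only edge at $a$. Columns of a chain have degree at least two, so \eqref{pendant} holds for $i+1$. It therefore holds all around the cycle, contradicting $a_{i-1}=a$.

Let $R_i$ be the set of children of $a$ in $\rho_i$. Lemma~\ref{rooted}(a) gives $R_{i+1}-s\subseteq R_i-s$, so $R_i-s$ does not depend on $i$. Since $s$ is not a tip, either $s\notin R_i$ or $R_i=\{s\}$. Hence $R_i$ does not depend on $i$.

If $a$ were the last column of some $\rho_i$, then any other chain in the cycle would extend $\rho_i$ and have a tip outside it, against the hypothesis. So $a$ has a single child $t$ and is never the last column. Deleting $r$ and $a$ now gives a cycle of chains rooted at $t$ that satisfies the hypothesis and covers fewer rows. This is a contradiction.
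\end{proof}

\subsection{Clearing the way for a flip}

For the rest of the paper $m=4$. A \emph{bridge} of an edge set is a column joined in it to both row 1 and row 2. A forest has at most one bridge. A maximal simplex is \emph{bad} if it has a bridge that is not joined to row 4.

\begin{lem}\label{clear}
Let $Q\in\T$ be a path from row 4 to row 2 with at least two columns, the last of which is $j$. Root it at row 4 and put $\xi=Q\up$. Let $X$ be the circuit $Q-(2,j)+(4,j)$, with $X^-=\xi$. Assume that
\begin{itemize}
\item[(H1)] no member of $\T$ containing $\xi$ has a bridge other than $j$;
\item[(H2)] every maximal simplex containing $\xi+(2,j)$ contains $(4,j)$ or $Q$.
\end{itemize}
Then there is a sequence of flips through row 4, ending with a flip on $X$, such that no bad simplex is created and every maximal simplex removed contains $\xi$.
\end{lem}

\begin{proof}
We use induction on the number of maximal simplices containing $\xi$. Call an edge or edge set \emph{compatible} if its union with $\xi$ is in $\T$. A \emph{chord} is a compatible path that joins two rows of $X$ and is not contained in $X$. Note that row 2 is not on $X$.

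\paragraph{Step 1: the shape of a chord.}
Call a column $b\ne j$ \emph{outer} if $(2,b)$ is compatible. An outer column $b$ is not on $X$: otherwise, apply Lemma~\ref{rooted}(a) to the part of $Q$ beginning at the parent of $b$. Also, $(1,b)$ is not compatible, by (H1) and Proposition~\ref{basic}(c).

Let $\pi$ be a chord. Then
\begin{equation}\label{noj}
\pi+(2,j)\text{ is not compatible.}
\end{equation}
For otherwise Proposition~\ref{basic}(e) gives a maximal simplex $\tau$ that contains $(\pi\cup\xi)+(2,j)-(4,j)$ and avoids $(4,j)$. By (H2) it contains $Q$. So $X$ is the only cycle of $\tau+(4,j)$, and the path $\pi\subseteq\tau+(4,j)$ between two vertices of $X$ must lie in $X$.

If $\pi$ passes through row 2, the two neighbors of that row on $\pi$ are outer, by \eqref{noj}. If not, attach row 2 to $\pi\cup\xi$. The column used is outer, again by \eqref{noj}, so it lies on $\pi$. Since outer columns cannot be joined to row 1, we obtain a subpath $\beta$ of $\pi$, traversed in one direction or the other, of the form
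\begin{equation}\label{beta}
\beta=
\begin{cases}
\pth{3,b,2,b',4}\text{ with $b,b'$ outer,} & \text{if $\pi$ covers row 2,}\\
\pth{3,b,4}\text{ with $b$ outer and $\pi+(2,b)$ compatible,} & \text{otherwise.}
\end{cases}
\end{equation}

\paragraph{Step 2: the choice of a circuit.}
There is exactly one column $d$ of $X$ for which $(1,d)$ is compatible and not in $\xi$. For existence, take the edge of $X^+$ at row 1 if that row is on $X$, and otherwise attach row 1 to $\xi$. If there were two such columns $d,d'$, then $\xi+(1,d)+(1,d')$ would be in $\T$ by Proposition~\ref{basic}(c). It would contain a chord with columns $d,d'$ only, contrary to \eqref{beta}.

Let $(p,d)\in X^-$ and $x=(q,d)\in X^+$ be the edges of $X$ at $d$. Then $p\in\{3,4\}$; write $\{p,\bar p\}=\{3,4\}$. We have $q=1$ if row 1 is on $X$, and $q=\bar p$ otherwise.

Let $\Pi$ be the set of compatible paths from $q$ to $p$ that avoid $x$, rooted at $q$. It is nonempty by Proposition~\ref{basic}(e). Its members are chords, with the possible exception of $\pi_0=X-x-(p,d)$. By \eqref{beta}, a chord in $\Pi$ is equal to its subpath $\beta$ if $q=\bar p$. If $q=1$, it consists of a path $\pth{1,c,\bar p}$ followed by $\beta$. Here $c\ne d$, because $x$ is avoided, and so $(\bar p,c)\notin\xi$ by the uniqueness of $d$.

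We claim that $\Pi$ has a sink. This is clear if $\Pi=\{\pi_0\}$. Otherwise, the chords in $\Pi$ all have the same rows apart from row 2, so Lemma~\ref{sink} gives a sink $\pi$ among them. It remains to exclude $\pi\to\pi_0$. We have $\pi\cup\pi_0\up\in\T$, since $\pi_0\up\subseteq\xi$. If also $\pi\up\cup\pi_0\in\T$, then Proposition~\ref{basic}(a) applies to the weightings
\[
1_{\pi\setminus\pi\up}+1_{\pi_0\up}
\qquad\text{and}\qquad
1_{\pi\up}+1_{\pi_0\setminus\pi_0\up},
\]
which have the same vertex sums. Their equality forces $\pi=\pi_0$, which is false.

Fix a sink $\pi$ of $\Pi$, and let $Y$ be the circuit $\pi+(p,d)+x$ with $Y^-=\pi\up+(p,d)$. Thus $Y=X$ if $\pi=\pi_0$. In all cases $Y-x\in\T$, and the description of the chords shows that $Y$ covers row 4 and that $Y^+\cap\xi=\emptyset$.

\paragraph{Step 3: every maximal simplex containing $Y-x$ contains $\xi$.}
This is clear if $Y=X$, so let $\pi$ be a chord. If $\pi$ misses row 2, add to $\pi\cup\xi$ the edge $(2,b)$ from \eqref{beta}. If row 1 is missing, attach it next; the column used is not outer, so it is $d$. Together with $Y-x$, the added edges form a compatible tree $\rho$ covering all four rows, in which the added rows are leaves.

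Let $(r,c)\in\xi$. Then $r$ is a row of $\pi$, and rooting $\rho$ at $r$ gives $\rho\up\subseteq Y-x$. By Lemma~\ref{rooted}(b), every maximal simplex containing $Y-x$ contains $(r,c)$.

\paragraph{Step 4: $\T$ has a flip on $Y$.}
Let $\tau\supseteq Y-x$ be a maximal simplex and let $y\in Y^+-x$. By Proposition~\ref{basic}(e), there is a maximal simplex $\tau'\supseteq\tau-y$ avoiding $y$. It contains $\pi\up$, and it contains $\xi$ by Step 3 and $y\notin\xi$. The path from $q$ to $p$ in $\tau'$ is not $\pi$, since $y\in\pi$. As $\pi$ is a sink, this path is not in $\Pi$, so it uses $x$. Hence $\tau'=\tau-y+x$, and Lemma~\ref{criterion} applies.

\paragraph{Step 5: the effect of this flip.}
Every maximal simplex removed contains $\xi$, by Step 3 and $Y^+\cap\xi=\emptyset$. A bridge of a cell is also a bridge of one of the removed simplices: delete an edge of $Y^+$ at another column. So by (H1), no cell has a bridge other than $j$.

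If $Y=X$, every new maximal simplex contains $(4,j)\in X^+$. None of them is bad, and we are done.

If $Y\neq X$, no cell contains $(2,j)$, by \eqref{noj} and Step 3. Thus no cell has a bridge, and the maximal simplices containing $(2,j)$ do not change. So no bad simplex is created, and the new triangulation still contains $Q$ and satisfies (H1) and (H2). Since $(p,d)\in\xi\cap Y^-$, it has fewer maximal simplices containing $\xi$, by (F2). Induction completes the proof.
\end{proof}

\section{The main proof}

\begin{thm}[Liu \cite{Liu}]\label{main}
For every $n\ge1$, any two triangulations of $\Delta^3\times\Delta^{n-1}$ are connected by flips.
\end{thm}

By Theorem~\ref{gkz}, it is enough to connect each triangulation to a regular one. Phases I and II make the flips, and Phase III checks regularity.

\subsection{Phase I}

\begin{prop}\label{phase1}
Flips through row 4 lead from any triangulation to one with no bad simplex.
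\end{prop}

\begin{proof}
Among the triangulations reachable by such flips, let $\T$ have the fewest bad simplices, and suppose that it has at least one.

The \emph{core} of a bad simplex is its smallest subtree covering rows 1, 2 and 4, rooted at row 4. Up to exchanging rows 1 and 2, a core has one of the forms
\begin{equation}\label{cores}
\pth{4,a,1,j,2},\qquad \pth{4,a,3,c,1,j,2},\qquad \pth{4,a,3,j,2}+(1,j),
\end{equation}
where $j$ is the bridge. Cores are chains, and row 3 is never a tip. By Lemma~\ref{sink}, the set of cores has a sink $\rho$. Thus
\begin{equation}\label{top}
\text{every bad simplex containing $\rho\up$ contains $\rho$.}
\end{equation}
By symmetry we may assume that $\rho$ is as in \eqref{cores}. Let $e$ be the edge of $\rho\up$ at $j$. Property \eqref{top} depends only on the set of bad simplices. So among the reachable triangulations with this same set, we may choose $\T$ to have the fewest maximal simplices containing $e$.

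We record a consequence of \eqref{top}:
\begin{equation}\label{bridge}
\text{if $\rho\up\subseteq\sigma\in\T$ and $\sigma$ has a bridge, then the bridge is $j$ and $(\sigma-(4,j))\cup\rho\in\T$.}
\end{equation}
Indeed, let $b$ be the bridge. Lemma~\ref{rooted}(a) gives $\rho\up+(2,a)\notin\T$, so $b\ne a$. By Proposition~\ref{basic}(e), some maximal simplex contains $\sigma-(4,b)$ and avoids $(4,b)$. It is bad and contains $\rho\up$, so it contains $\rho$, and its only bridge is $b=j$.

It now suffices to find a path $Q$ that satisfies the hypotheses of Lemma~\ref{clear} and has $e\in Q\up$. The flips given by that lemma create no bad simplex, so by minimality they preserve the set of bad simplices. By (F2) they reduce the number of maximal simplices containing $e$, contrary to the choice of $\T$.

\paragraph{Case 1: $\rho$ is a path.}
Take $Q=\rho$. Then (H1) follows from \eqref{bridge}. Since $(1,j)\in Q\up$, (H2) follows from \eqref{top}.

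\paragraph{Case 2: $\rho=\pth{4,a,3,j,2}+(1,j)$.}
Here $\rho\up=\{(4,a),(3,j)\}$ and $e=(3,j)$. Lemma~\ref{rooted}(a) gives $\rho\up+(1,a)\notin\T$. Let $\mathscr Q$ be the set of paths of the form $\pth{4,\dots,3,j,2}$ whose union with $\rho\up$ is in $\T$. It contains $\rho-(1,j)$, and its members have the same rows apart from row 1. Let $Q$ be a sink of $\mathscr Q$, given by Lemma~\ref{sink}. Note that $e\in Q\up$.

If $Q$ misses row 1, attach that row to $Q\cup\rho\up$; the column used is not $a$, so it is on $Q$. Apply Lemma~\ref{rooted}(b) to $Q$, together with this extra edge if there is one, and to the edge $(4,a)$. It shows that every maximal simplex containing $Q\up$ contains $\rho\up$. Hence \eqref{bridge} gives (H1).

For (H2), let $\tau\supseteq Q\up+(2,j)$ be a maximal simplex avoiding $(4,j)$, and let $P$ be the path from row 4 to $j$ in $\tau$. If $P$ ends with $(3,j)$, then $P+(2,j)\in\mathscr Q$. Since $Q$ is a sink, $Q=P+(2,j)\subseteq\tau$, as required.

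Otherwise $P$ avoids row 3, because $(3,j)\in\tau$. Put $\sigma=(P\cup\rho\up)+(2,j)$. If $P$ passes through row 1, the next column on $P$ is a bridge of $\sigma$. If not, then $P=\pth{4,b,2,j}$ for some $b$, and attaching row 1 to $\sigma$ makes $b$ or $j$ a bridge. Either way, \eqref{bridge} gives $P\cup\rho\in\T$. This is impossible, since $P\cup\rho$ contains two different paths from row 4 to $j$.
\end{proof}

\subsection{Phase II}

\begin{prop}\label{phase2}
Flips lead from any triangulation to one in which the orders $<_{12}$, $<_{14}$, $<_{42}$, $<_{13}$ and $<_{32}$ coincide.
\end{prop}

\begin{proof}
By Proposition~\ref{phase1}, we may assume that there is no bad simplex. By Proposition~\ref{basic}(e), there is then no member of $\T$ of the form $\{(1,j),(2,j),(4,a)\}$ with $a\neq j$. Let $c<_{12}c'$. If $c'<_{14}c$, attach row 2 to $\{(1,c'),(4,c)\}$. It cannot attach to $c$, so it attaches to $c'$ and gives a simplex of the forbidden form. Likewise, if $c'<_{42}c$, attaching row 1 to $\{(4,c'),(2,c)\}$ gives one. Hence $<_{14}$ and $<_{42}$ agree with $<_{12}$.

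Now repeat the argument with rows 3 and 4 exchanged. This makes $<_{13}$ and $<_{32}$ agree with $<_{12}$. It uses only flips through row 3, which by (F1) preserve $<_{12}$, $<_{14}$ and $<_{42}$.
\end{proof}

\subsection{Phase III}

\begin{prop}\label{phase3}
A triangulation $\T$ in which these five orders coincide is regular.
\end{prop}

\begin{proof}
Number the columns $1,\dots,n$ according to $<_{12}$, and let $g(c)\in\{1,\dots,n\}$ be the position of $c$ in $<_{34}$. Define heights by
\[
h(1,c)=nc,\qquad h(2,c)=-nc,\qquad h(3,c)=g(c),\qquad h(4,c)=0 .
\]
For each of the six pairs $pq=12,14,42,13,32,34$, the function $h(p,c)-h(q,c)$ is strictly increasing along $<_{pq}$. A small generic perturbation of $h$ therefore defines a regular triangulation $\T'$ with the same six orders as $\T$.

In a matching that belongs to $\T$ or to $\T'$, row 1, if present, is matched to the least column of the matching, and row 2, if present, to the greatest. If rows 3 and 4 are both present, they take the two remaining columns in the order $<_{34}$. So such a matching is determined by its rows and columns, and no circuit has one half in $\T$ and the other in $\T'$. Proposition~\ref{basic}(b) gives $\T=\T'$.
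\end{proof}

Propositions~\ref{phase2} and \ref{phase3}, together with Theorem~\ref{gkz}, prove Theorem~\ref{main}. \qed

\begin{thebibliography}{99}

\bibitem{AD}
F.~Ardila and M.~Develin, Tropical hyperplane arrangements and oriented matroids, \emph{Math. Z.} 262 (2009), 795--816.

\bibitem{DRS}
J.~A. De Loera, J.~Rambau and F.~Santos, \emph{Triangulations: Structures for Algorithms and Applications}, Springer, 2010.

\bibitem{GKZ}
I.~M. Gelfand, M.~M. Kapranov and A.~V. Zelevinsky, \emph{Discriminants, Resultants, and Multidimensional Determinants}, Birkh\"auser, 1994.

\bibitem{Liu}
G.~Liu, Flip-connectivity of triangulations of the product of a tetrahedron and simplex, arXiv:1601.06031, 2016.

\bibitem{Liu2}
G.~Liu, A zonotope and a product of two simplices with disconnected flip graphs, arXiv:1605.02366, 2016.

\bibitem{OY}
S.~Oh and H.~Yoo, Triangulations of $\Delta_{n-1}\times\Delta_{d-1}$ and matching ensembles, arXiv:1311.6772, 2013.

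\bibitem{Pos}
A.~Postnikov, Permutohedra, associahedra, and beyond, \emph{Int. Math. Res. Not.} 2009, no.~6, 1026--1106.

\bibitem{San00}
F.~Santos, A point set whose space of triangulations is disconnected, \emph{J. Amer. Math. Soc.} 13 (2000), 611--637.

\bibitem{San05}
F.~Santos, The Cayley trick and triangulations of products of simplices, in \emph{Integer Points in Polyhedra}, Contemp. Math. 374, Amer. Math. Soc., 2005, 151--177.

\end{thebibliography}

\end{document}
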